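\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\co{\mathcal O}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\bt{\blacktriangle}
\def\rc{r_{\mathrm{cls}}}
\def\rd{r_{\mathrm{diag}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Minimal ranks of universal quadratic forms]{Minimal ranks of universal quadratic forms\\ over the simplest cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the minimal rank of a classical universal quadratic form over Shanks' simplest cubic field with parameter $a$ and ring of integers $\Z[\rho]$ is asymptotic to $a^2/6$. We also find the asymptotics for every other fixed index of $\Z[\rho]$. For index one, we further determine the minimal rank of a diagonal universal form up to an additive constant and improve the lower bound for non-classical forms. The main tools are Hermitian matrices over a quaternion order and matchings in hypergraphs.
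\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

A totally positive quadratic form over a totally real number field $K$ is \emph{universal} if it represents every totally positive integer of $K$. The oldest examples are Lagrange's four squares over $\Q$ and the three squares of Maa\ss\ \cite{Ma} over $\Q(\sqrt5)$. By Siegel \cite{Si}, no other such field has a universal sum of squares, but by Hsia, Kitaoka, and Kneser \cite{HKK} each has some universal form. One can therefore ask for the minimal ranks
$$r(K)\leq \rc(K)\leq \rd(K)$$
of an arbitrary, a classical, and a diagonal universal form over $K$.

Blomer and Kala \cite{BK} discovered that these ranks can be large. Yatsyna \cite{Ya} then introduced a general source of lower bounds: if $\delta$ is a totally positive element of the codifferent, and $n$ totally positive integers $\alpha$ satisfy $\Tr(\delta\alpha)=1$, then
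\begin{equation}\label{eq:ya}
\rc(K)\geq n/[K:\Q]
\end{equation}
(see \cite[Proposition 7.2]{KT}). Trace one elements underlie much of the later work; see the survey \cite{Ka}, the paper of Kala and Man \cite{KM}, and the recent bounds of Oller \cite{Ol}. The usual upper bounds spend several variables on each indecomposable integer, and so they cannot meet \eqref{eq:ya}.

\medskip

The standard test case is Shanks' family \cite{Sh} of the \emph{simplest cubic fields} $K=\Q(\rho)$, where $\rho$ is the largest root of
$$f(x)=x^3-ax^2-(a+3)x-1,\qquad a\in\Z_{\geq -1}.$$
For $\co_K=\Z[\rho]$, Kala and Tinkov\'a \cite[Theorem 1.1]{KT} proved that
$$\rd(K)\leq 3(a^2+3a+6),\qquad \rc(K)\geq\frac{a^2+3a+8}6,\qquad r(K)\geq\frac{\sqrt{a^2+3a+8}}{3\sqrt2},$$
the last one for $a\geq21$. This leaves a factor of about $18$ between the bounds for both $\rc(K)$ and $\rd(K)$. Our main result removes it.

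\begin{theorem}\label{thm:main}
Let $K$ be the simplest cubic field with parameter $a\geq1$, and suppose that $\co_K=\Z[\rho]$. Then
\begin{itemize}
\item $\dfrac{a^2+3a+6}2\leq \rd(K)\leq\dfrac{a^2+3a+6}2+14$,\smallskip
\item $\rc(K)=\dfrac{a^2}6+O(a^{39/20})$,\smallskip
\item $r(K)\geq(1+c)\dfrac a{3\sqrt2}$ for an absolute constant $c>0$ and all sufficiently large $a$.
\end{itemize}
\end{theorem}

The second statement is the central one. It says that \eqref{eq:ya} is asymptotically an equality in this family, and that classical forms need only a third as many variables as diagonal ones. It also shows that the constant is optimal in Oller's bound $\rc(K)\geq(\frac16+o(1))\sqrt\Delta$ for cubic fields of discriminant $\Delta$ whose codifferent has a totally positive generator \cite[Theorem 1.3]{Ol}. By the third statement, the corresponding bound for non-classical forms is not attained in this family.

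\medskip

The assumption $\co_K=\Z[\rho]$ can be relaxed, but the answer then changes. Let $e$ be the largest integer such that $\rho\in\Z+e\co_K$, and write
$$I=[\co_K:\Z[\rho]]=e^3k.$$
Then $k$ is an integer, and the discriminant of $K$ satisfies $\sqrt\Delta=(a^2+3a+9)/I$.

\begin{theorem}\label{thm:index}
For every simplest cubic field with $a\geq1$,
$$\rc(K)=\begin{cases}\sqrt\Delta/6+O_I(a^{39/20})&\text{if }k=1,\\ \sqrt\Delta/(4k)+O_I(a^{39/20})&\text{if }k>1.\end{cases}$$
\end{theorem}

For example, the fields of a fixed prime index $p$, studied by Gil-Mu\~noz and Tinkov\'a \cite{GT1,GT2}, have $\rc(K)\sim a^2/(4p^2)$. For $p=3$ this is $a^2/36$, while the lower bound in \cite{GT1} is $(a^2+3a)/54$.

\medskip

In Section \ref{sec:trace} we attach to $K$ a set $T$ of $\sqrt\Delta/(2k)+O_I(a)$ trace one elements, the lattice points of a triangle. Put
$$\kappa=3\ \text{ if }k=1,\qquad \kappa=2\ \text{ if }k>1.$$
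Our results on classical forms come from the following statement.

\begin{theorem}\label{thm:T}
The minimal rank of a classical $\co_K$-lattice that represents all elements of $T$ is $\#T/\kappa+O_I(a^{39/20})$.
\end{theorem}

For the proof, we construct in Section \ref{sec:blocks} many lattices of rank at most $8$ that represent $8\kappa$ elements of $T$. They arise from $3\times3$ Hermitian matrices whose entries are quaternions over $\Z[\frac{1+\sqrt5}2]$. Such a matrix gives few distinct values, each repeated several times, and we separate them by passing to a neighboring lattice at an auxiliary prime. We cannot prescribe all the resulting values, but we can make each of them almost uniformly distributed in $T$. In Section \ref{sec:cover} this lets us choose disjoint sets of values that cover nearly all of $T$. Section \ref{sec:forms} contains the applications to universal forms.

Several ingredients have a history of their own. For the relation between symmetric integer matrices and trace forms see Estes and Guralnick \cite{EG}, and for cubic rings inside Hermitian matrices see Gross and Gan \cite{GG}. The change of lattice is a variant of Kneser's neighbors \cite{Kn}. The positivity condition in Section \ref{sec:cover} is expressed through the unitarity triangle \cite{JS}. The matching theorem is Molloy and Reed's \cite{MR} quantitative form of results of R\"odl, Pippenger, and Spencer.

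\section{Preliminaries}\label{sec:prel}

The other roots of $f$ are $\rho'=-1-1/\rho\in(-2,-1)$ and $\rho''=-1/(1+\rho)\in(-1,0)$, and $\rho=a+O(1)$. Let $\sigma_1,\sigma_2,\sigma_3$ be the embeddings that send $\rho$ to $\rho,\rho',\rho''$. We write $\alpha\succ0$ if $\alpha$ is totally positive, and $\alpha^*=N(\alpha)/\alpha$. The polynomial $f$ is irreducible modulo $2$; in particular, $I$ is odd. Implied constants may depend on $I$, and on $\ve>0$ where it occurs.

By a \emph{lattice} over $\co_K$ we mean a finitely generated submodule $L$ of a $K$-space with a symmetric bilinear form $B$, such that $Q(u)=B(u,u)$ is a totally positive integer for $0\neq u\in L$. It is \emph{classical} if $B(L,L)\subset\co_K$. Quadratic forms correspond to free lattices. Every lattice becomes free after adding, as an orthogonal summand, a suitable integral ideal with the form $x^2$. So the distinction affects minimal ranks by at most $1$.

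We use the following known facts.

\begin{enumerate}
\item[(F1)] Every totally positive element of $K$ can be multiplied by the square of a unit so that it lies in the closed cone spanned by $1,\rho^2,(1+\rho)^2$ (the \emph{first cone}) or by $1,\rho^2,(\rho')^{-2}$ (the \emph{second cone}). This is \cite[Theorem 1]{ThV} as applied in \cite[Section 4]{KT}, and it does not depend on $I$.
\item[(F2)] Every totally positive element of $\Z[\frac{1+\sqrt5}2]$ is a sum of three squares in this ring \cite{Ma}.
\item[(F3)] Every odd positive definite unimodular $\Z$-lattice of rank $8$ is isometric to $\Z^8$ \cite{Kn}.
\item[(F4)] Fix $r\geq2$ and $\gamma\in(0,1)$, and let $G$ be sufficiently large. Suppose that in an $r$-uniform hypergraph each vertex lies in at most $G$ edges and each pair of vertices lies in at most $G^\gamma$ edges. Then the edges can be partitioned into at most $G+G^{1-(1-\gamma)/r}\log^5G$ matchings. This is \cite[Theorem 2]{MR} in the form of \cite[Theorem 2.1]{EGJ}.
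\end{enumerate}

\section{Elements of trace one}\label{sec:trace}

We first choose a basis of $\co_K$, normalized as in the Delone--Faddeev correspondence. By the maximality of $e$, there is an integral basis $1,\theta,\omega$ with $\rho-e\theta\in\Z$. After translating $\theta$ and $\omega$ by integers we have $\theta\omega\in\Z$, and so $\omega$ is a rational multiple of
$$\theta^*=\theta^2-\Tr(\theta)\theta+\Tr(\theta^*).$$
Since $\Z[\theta]$ has index $I/e^3=k$, we may take $\omega=\theta^*/k$. The integrality of $\Tr(\omega)$ and of $\omega^*=N(\theta)\theta/k^2$ gives
\begin{equation}\label{eq:div}
k\mid\Tr(\theta^*),\qquad k^2\mid N(\theta).
\end{equation}
If $\co_K=\Z[\rho]$, one can simply take $\theta=\rho$ and $\omega=1/\rho$.

The matrix
$$X_0=\begin{pmatrix}a+1&1&1\\1&0&0\\1&0&-1\end{pmatrix}$$
has characteristic polynomial $f$. Let $\alpha\mapsto\alpha(X_0)$ be the embedding of $K$ with $\rho\mapsto X_0$, and let $t_0(\alpha)$ be the $(2,2)$ entry of $\alpha(X_0)$. For $\alpha=\rho,\ 1,\ -1/\rho'$, the second column of $\alpha(X_0)$ runs through the standard basis of $\Z^3$. So these three units form an orthonormal basis of $\Z[\rho]$ for the form $t_0(\alpha\beta)$. It follows that $t_0(\alpha)=\Tr(\delta_0\alpha)$, where $\delta_0\succ0$ and $\delta_0f'(\rho)$ is a unit. This is the trace used in \cite[Section 5]{KT}. Define
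$$t=e^2k\,t_0,\qquad T=\{\alpha\in\co_K\mid\alpha\succ0,\ t(\alpha)=1\},\qquad \lambda_\alpha(\eta)=t(\alpha\eta).$$

\begin{lemma}\label{lem:dual}
An element $\alpha\in K$ lies in $\co_K$ if and only if $\lambda_\alpha(1)\in\Z$ and $\lambda_\alpha(\theta),\lambda_\alpha(\theta^*)\in k\Z$.
\end{lemma}

\begin{proof}
By Euler's formula, $\Tr(\alpha/f'(\rho))$ is the coefficient of $\rho^2$ in $\alpha$. Hence $t(\alpha)$ is the coefficient of $\omega$ in $\beta=\delta_0f'(\rho)\alpha$. For $\beta=1,\theta,\omega$, the values of $\lambda_\alpha$ at $(1,\theta,\omega)$ are therefore $(0,0,1)$, $(0,k,0)$, $(1,0,*)$. These vectors generate $\Z\times k\Z\times\Z$.
\end{proof}

We identify $\alpha$ with $\lambda_\alpha$. The integers with $t(\alpha)=1$ then form the set
$$\cP=\{\lambda\mid\lambda(1)=1,\ \lambda(\theta),\lambda(\theta^*)\in k\Z\}.$$
On each plane $\lambda(1)=\mathrm{const}$ we use the coordinates
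$$(d,c)=(\lambda(\rho),-\lambda(\rho^*)).$$
In them, $\cP$ is a coset of a lattice $\cP_0\subset\Z^2$ of index $Ik$. The set $T$ consists of the points of $\cP$ inside the triangle $\cT$ with vertices $\sigma_1,\sigma_2,\sigma_3$. This triangle has area $(a^2+3a+9)/2$ and perimeter $O(a)$, and so
\begin{equation}\label{eq:n}
\#T=n+O(a),\qquad\text{where }\ n=\frac{a^2+3a+9}{2Ik}=\frac{\sqrt\Delta}{2k}.
\end{equation}

For $k=1$ the next lemma is \eqref{eq:ya}; for $k>1$ it is stronger.

\begin{lemma}\label{lem:lower}
If a classical lattice $L$ of rank $r$ represents all elements of $T$, then $\#T\leq\kappa r$.
\end{lemma}

\begin{proof}
The form $t\circ B$ makes $L$ a positive definite integral $\Z$-lattice of rank $3r$. Vectors that represent distinct elements of $T$ have norm $1$ in it and are not proportional, so they are orthonormal. Thus $\#T$ is at most the rank of $t\circ B$ modulo any prime $p$, and in particular $\#T\leq3r$.

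If $p\mid k$, then $\theta L$ lies in the radical modulo $p$ by Lemma \ref{lem:dual}. As $L/pL\cong(\co_K/p\co_K)^r$ and $\theta\notin p\co_K$, the radical has dimension at least $r$. Hence $\#T\leq2r$.
\end{proof}

\section{Quaternions over $\Q(\sqrt5)$}\label{sec:quat}

Let $\vp=\frac{1+\sqrt5}2$ and $R=\Z[\vp]$. Every non-zero ideal of $R$ has a totally positive generator, totally positive units are squares, and $R/2R=\F_4$. In this section, $N$ is the absolute norm on $R$. Let
$$H=R+R\mathbf i+R\mathbf j+R\mathbf k$$
be the ring of Hamilton quaternions over $R$, with norm $\nr(u)=u\bar u$. Put $\ell(x+y\vp)=x$ for $x,y\in\Q$; this is the trace of $(x+y\vp)/(\vp\sqrt5)$, and $\vp\sqrt5\succ0$. With the inner product
$$\langle u,u'\rangle=\ell(\re\bar uu'),$$
the group $H$ is isometric to $\Z^8$. Left multiplications by $x$ and $\bar x$ are adjoint to each other.

\subsection{Factorization}

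\begin{lemma}\label{lem:factor}
Let $\nu_1,\nu_2,\nu_3\in R$ be totally positive, with at most one of them divisible by $2$. Every $w\in H$ of norm $\nu_1\nu_2\nu_3$ is a product $xyz$ of elements of $H$ of norms $\nu_1,\nu_2,\nu_3$.
\end{lemma}

\begin{proof}
Let $\pi\nmid2$ be a totally positive prime divisor of $\nr(w)$. It is enough to find a left divisor of $w$ of norm $\pi$. Conjugation then gives right divisors as well, and we can remove two factors of odd norm one prime at a time.

We have $H/\pi H\cong M_2(R/\pi R)$, and the image of $w$ is singular. So $w$ lies in a right ideal $\mathfrak m$ of index $N(\pi)^2$ on which $\nr$ is divisible by $\pi$. As $\pi\nmid2$, the positive definite form $\ell(\re(\bar uu')/\pi)$ is integral on $\mathfrak m$. Its determinant is $[H:\mathfrak m]^2N(\pi)^{-4}=1$. It is odd, because it takes the values $\ell(\pi x^2)$ for $x\in R$, and $\pi x^2$ runs through $R/2R$.

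By (F3), some $u\in\mathfrak m$ has $\ell(\nr(u)/\pi)=1$. The only totally positive elements of $1+\Z\vp$ are $1$ and $\vp^2$, so we may assume that $\nr(u)=\pi$. Comparing indices, we get $\mathfrak m=uH$.
\end{proof}

\subsection{Lagrangians and their labels}

Let $q$ be an odd prime. A \emph{Lagrangian} is a $4$-dimensional totally isotropic $\F_q$-subspace $W$ of $H/qH\cong\F_q^8$. This quadratic space is split. Hence there are $2(q+1)(q^2+1)(q^3+1)$ Lagrangians, of which $2(q+1)(q^2+1)$ contain a given isotropic line and $2(q+1)$ contain a given totally isotropic plane.

Let $\Lambda(W)\subset H$ be the preimage of $W$. With the form $\langle\ ,\ \rangle/q$ it is unimodular, and it is odd because it contains $q$. By (F3), it has an orthogonal basis $u_1,\dots,u_8$ with $\langle u_j,u_j\rangle=q$, unique up to order and signs. Write
$$\nr(u_j)=q+s_j\vp,\qquad\text{so that }\ s_j=\langle\vp u_j,u_j\rangle=O(q).$$
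We call the integers $s_1\leq\dots\leq s_8$ the \emph{labels} of $W$. We say that $W$ is \emph{good} if its labels are distinct and prime to $q$.

\begin{lemma}\label{lem:good}
The proportion of Lagrangians that are not good is $O(q^{-1+\ve})$.
\end{lemma}

\begin{proof}
A totally positive $\mu\in R$ has $O(N(\mu)^{1/2+\ve})$ representations by three squares and $O(N(\mu)^{1+\ve})$ by four squares. Indeed, after multiplying by the square of a unit, the two conjugates of $\mu$ are comparable. Each variable then has $O(N(\mu)^{1/2})$ possible values, and the last two variables are controlled by the divisor bound.

Thus there are $O(q^{2+\ve})$ elements $u$ with $\nr(u)=q+s\vp$ and $q\mid s$. They are non-zero modulo $q$, and so they lie in $O(q^{5+\ve})$ Lagrangians altogether.

Next consider pairs $u,u'$ with $\langle u,u'\rangle=0$ and $\nr(u)=\nr(u')=\nu=q+s\vp$, where $q\nmid s$. Such a pair is linearly independent modulo $q$. For $u'\equiv xu$ implies $s\equiv x^2s$, hence $u\pm u'\in qH$, which is impossible for a vector of squared length $2q$. It therefore suffices to show that there are $O(q^{4+\ve})$ such pairs.

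The quaternion $g=\bar uu'$ has norm $\nu^2$ and $\re g\in\Z\vp$. There are $O(q^2)$ choices for $(\nu,\re g)$; fix one of them. Fix also a maximal order $\mathcal M\supset H$, and write $g=\gamma g_0$ with $\gamma\in R$ and $g_0$ primitive in $\mathcal M$. Then $\gamma\mid\nu$, which leaves $O(q^\ve)$ choices for $\gamma$ up to units. Given $\gamma$, the estimate for three squares, applied to a fixed multiple of the pure part of $g_0$, leaves $O(q^{2+\ve}/N(\gamma))$ choices for $g$.

Finally, $g$ and the right ideal $\bar u\mathcal M\supset g\mathcal M$ determine the pair up to $O(1)$ possibilities. Our quaternion algebra splits at every finite prime $\mathfrak p$. So the right ideals containing $g$ correspond locally to submodules of $R/\mathfrak p^i\oplus R/\mathfrak p^j$, where $i=v_{\mathfrak p}(\gamma)$ and $i+j=v_{\mathfrak p}(\nu^2)$. There are at most $(i+1)(j+1)N(\mathfrak p)^i$ of these, and hence $O(q^\ve N(\gamma))$ ideals in total. Multiplying the estimates finishes the proof.
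\end{proof}

\section{Lattices of rank eight}\label{sec:blocks}

A \emph{triple} is a tuple $\tau=(\lambda_1,\lambda_2,\lambda_3)$ of $\Q$-linear maps $K\to\R$ with $\lambda_i(1)=1$ and $\lambda_1+\lambda_2+\lambda_3=\Tr$. Given a generator $\eta$ of $K$, put
\begin{gather*}
d_i=\lambda_i(\eta),\qquad c_i=-\lambda_i(\eta^*),\qquad b_i=d_jd_l+c_i\quad(\{i,j,l\}=\{1,2,3\}),\\
m=N(\eta)+2d_1d_2d_3+\sum d_ic_i,\qquad D=4b_1b_2b_3-m^2.
\end{gather*}
By comparing coefficients, the minimal polynomial of $\eta$ is
\begin{equation}\label{eq:char}
\prod(x-d_i)-\sum b_i(x-d_i)-m.
\end{equation}
From now on, these symbols refer to $\eta=\rho$, and we add a tilde for $\eta=\theta$. For $x\in\Q$ we have $(\eta+x)^*=\eta^*+x(\Tr\eta-\eta)+x^2$. So translating $\eta$ does not change the $b_i$, and by \eqref{eq:char} it does not change $m$. Consequently
$$b_i=e^2\tilde b_i,\qquad m=e^3\tilde m.$$

We use $(d_1,c_1,d_2,c_2)$ as coordinates on triples, and congruences between triples refer to these coordinates. The diagonal entries of $\alpha(X_0)$ give a triple $\tau^0$ with
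$$(d_i)=(a+1,0,-1),\qquad(c_i)=(0,a+2,1),\qquad(b_i)=(0,1,1),\qquad m=0.$$

Let $\cA$ be the set of triples with $\lambda_1,\lambda_2\in\cP$ and $\lambda_3(\theta^*)\in k^2\Z$. By \eqref{eq:div}, it is a coset of a lattice $\cA_0\subset\Z^4$ of index $I^2k^3$, and for each $i\leq\kappa$ the projection $\tau\mapsto\lambda_i$ maps $\cA$ onto $\cP$. We write $p_i$ and $v_i$ for the components of $p\in\cA$ and $v\in\cA_0$. If $\co_K=\Z[\rho]$, then $\cP=\Z^2$ and $\cA=\Z^4$.

\begin{proposition}\label{pr:block}
Let $q\nmid2I$ be a prime, $p\in\cA$, and $v\in\cA_0$. Assume that the triple $\tau=p+q\vp v$, whose coordinates lie in $R$, satisfies
\begin{enumerate}
\item[(B1)] $b_1,b_2,b_3$, and $D$ are totally positive,
\item[(B2)] $m\equiv0\pmod2$,
\item[(B3)] $\tau\equiv\tau^0\pmod q$ and $c_1\equiv d_2\pmod{q^2}$.
\end{enumerate}
Then there are three permutations $W\mapsto W_i$ of the set of Lagrangians with the following property. For every $W$, some classical $\co_K$-lattice of rank at most $8$ represents all the elements
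$$p_i+sv_i\in\cP,\qquad 1\leq i\leq\kappa,\quad s\text{ a label of }W_i.$$
In particular, these elements lie in $T$.
\end{proposition}

\begin{proof}
\emph{The matrix.} The definition of $\cA$ shows that $k$ divides $\tilde d_1,\tilde d_2,\tilde c_1,\tilde c_2$ and that $k^2\mid\tilde c_3$. Together with \eqref{eq:div}, this gives $k\mid\tilde b_1,\tilde b_2$ and $k^2\mid\tilde b_3,\tilde m$. By (B3), we have $q\mid m$, $b_2\equiv b_3\equiv1\pmod q$, and
$$b_1=d_2(d_3+1)+(c_1-d_2)\equiv0\pmod{q^2}.$$
Hence the numbers
$$\nu_1=\frac{\tilde b_3}{k^2},\qquad\nu_2=\frac{\tilde b_1}{kq^2},\qquad\nu_3=\frac{\tilde b_2}k,\qquad\mu=\frac{\tilde m}{2k^2q}$$
lie in $R$. At most one $\nu_i$ is divisible by $2$, for otherwise \eqref{eq:char} and (B2) would give a root of $f$ in $\F_4$.

By (B1) and (F2), $\nu_1\nu_2\nu_3-\mu^2$ is a sum of three squares. So there is $w\in H$ with real part $\mu$ and norm $\nu_1\nu_2\nu_3$. Write $w=xyz$ as in Lemma \ref{lem:factor}, and choose $g\in H$ of norm $k$. Let $\Theta\in M_3(H)$ be the Hermitian matrix with
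$$\Theta_{ii}=\tilde d_i,\qquad\Theta_{12}=kx,\qquad\Theta_{23}=qyg,\qquad\Theta_{31}=\bar gz.$$
Then $\nr(\Theta_{jl})=\tilde b_i$ for $\{i,j,l\}=\{1,2,3\}$, and $2\re(\Theta_{12}\Theta_{23}\Theta_{31})=\tilde m$.

Conjugation by a diagonal matrix of real unit quaternions makes $\Theta_{12}$ and $\Theta_{31}$ real. All entries then lie in a copy of $\mathbb C$, and by \eqref{eq:char} the characteristic polynomial is the minimal polynomial of $\theta$. By the Cayley--Hamilton theorem, $\theta\mapsto\Theta$ defines an embedding $\eta\mapsto\eta(\Theta)$ of $K$. The first diagonal entry of $\theta^*(\Theta)$ is
$$\tilde d_1^{\,2}+\tilde b_2+\tilde b_3-\Tr(\theta)\tilde d_1+\Tr(\theta^*)=-\tilde c_1,$$
and similarly for the others. As $1,\theta,\theta^*$ span $K$, we obtain
\begin{equation}\label{eq:diag}
\eta(\Theta)_{ii}=p_i(\eta)+q\vp\,v_i(\eta)\qquad\text{for all }\eta\in K.
\end{equation}
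Note also that $k$ divides $\Theta_{12}$ and $\Theta_{23}\Theta_{31}=qkyz$. So the upper left $2\times2$ blocks of $\Theta$ and $\theta^*(\Theta)$ are divisible by $k$.

\medskip
\emph{The lattice.} The matrix $\Theta$ makes $H^3\otimes\Q$ a $K$-space of dimension $8$, on which $K$ acts by self-adjoint operators. Define a symmetric $K$-bilinear form $B$ by
$$t(\eta B(u,u'))=\frac1q\langle\eta(\Theta)u,u'\rangle\qquad(\eta\in K).$$
It is totally positive definite, since $t(\eta^2B(u,u))>0$ for all non-zero $\eta$ and $u$.

The norms of $\Theta_{21}$ and $\Theta_{31}$ are congruent to $e^{-2}$ modulo $q$, and so these quaternions act on $H/qH$ as similitudes. Thus
$$W_1=W,\qquad W_2=\Theta_{21}W,\qquad W_3=\Theta_{31}W$$
define permutations of the set of Lagrangians. Modulo $q$, the diagonal entries of $\Theta$ are rational integers and $\Theta_{23}$ vanishes. Hence $\Theta$ preserves $\Lambda(W_1)\oplus\Lambda(W_2)\oplus\Lambda(W_3)$, on which $\langle\ ,\ \rangle/q$ is integral.

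Let $u,u'\in\bigoplus_{i\leq\kappa}\Lambda(W_i)$. We have just seen that $t(\eta B(u,u'))\in\Z$ for $\eta=1,\theta,\theta^*$. If $k>1$, then only the upper left blocks are involved, and so this integer is divisible by $k$ for $\eta=\theta,\theta^*$. By Lemma \ref{lem:dual}, $B(u,u')\in\co_K$. Therefore the $\co_K$-span of $\bigoplus_{i\leq\kappa}\Lambda(W_i)$ is a classical lattice. By \eqref{eq:diag}, a basis vector of $\Lambda(W_i)$ with label $s$ represents $p_i+sv_i$.
\end{proof}

\section{Covering the triangle}\label{sec:cover}

We now apply Proposition \ref{pr:block} to random data. Let $a$ be large in terms of $I$. Choose a prime $q$ and integers $M,J$ by
$$a^{1/16}\leq q\leq2a^{1/16},\qquad M=2q^2,\qquad J=\lfloor a^{3/4}\rfloor.$$
For a given $I$ there are finitely many possible lattices $\cP_0$ and $\cA_0$, and their indices are prime to $M$. Fix a basis of each possible $\cA_0$, and fix a point $p^{\mathrm b}\in\cA$.

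\subsection{The random construction}

Make the following choices independently.

\begin{enumerate}
\item Take a Haar random matrix $U\in\mathrm U(3)$, and let $\tau(U)$ be the triple with components $\sum_j|U_{ij}|^2\sigma_j$. Each component is uniformly distributed in $\cT$. By rounding, choose $z\in\cA_0$ with $p^{\mathrm b}+Mz=\tau(U)+O(M)$.
\item Take $\xi,y\in\cA_0$ whose coefficients in the fixed basis are independent and uniform in $\{1,\dots,J\}$.
\item Take $h,h'$ uniformly and independently from the hyperplane $c_1=d_2$ in $\F_q^4$.
\item Take $P,P'\in M_2(\F_2)$ as follows. With probability $1/4$, let $P=P'$ be a uniform invertible matrix. With probability $3/4$, let $(P,P')$ be a uniform pair of rank one matrices with invertible sum.
\item Take a uniform Lagrangian $W$.
\end{enumerate}

Regard a $2\times2$ matrix with rows $(d_1,c_1)$, $(d_2,c_2)$ as a vector with four coordinates. Let $p^\circ\in\cA$ and $v^\circ\in\cA_0$ be fixed representatives of the residue classes
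\begin{align*}
p^\circ&\equiv\tau^0+qh\pmod{q^2},&p^\circ&\equiv(a,a+1,a,a+1)+P\pmod2,\\
v^\circ&\equiv h'\pmod q,&v^\circ&\equiv P+P'\pmod2,
\end{align*}
with $p^\circ=p^{\mathrm b}+O(M)$ and $v^\circ=O(q)$. Finally, put
$$p=p^\circ+M(z+\xi),\qquad v=v^\circ+2qy,\qquad\tau=p+q\vp v.$$

Condition (B3) holds by construction. To check (B2), write $d_i\equiv a+x_i$ and $c_i\equiv a+1+x_i'$ modulo $2$. Then $\sum x_i=\sum x_i'=0$, and so in $\F_4$ we have
$$m=1+\sum x_ix_i'=1+x_1x_2'+x_2x_1'=1+\det(\vp^2P+\vp P').$$
The determinant is $\det P=1$ in the first case of (4), and $\vp^3\det(P+P')=1$ in the second. This is the reason for working over $R$: over $\Z$, condition (B2) would exclude $(x_i,x_i')=(0,0)$, and with it a quarter of $T$.

If (B1) holds, let $W_i$ be as in Proposition \ref{pr:block}, with the permutations fixed in advance for each $(p,v)$. Otherwise put $W_i=W$. Let $s_{i1},\dots,s_{i8}$ be the labels of $W_i$, and put
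$$\alpha_{ij}=p_i+s_{ij}v_i\qquad(1\leq i\leq\kappa,\ 1\leq j\leq8).$$
We know nothing about the joint distribution of $W_1,W_2,W_3$. However, since $W\mapsto W_i$ is a permutation, \emph{each single $W_i$ is uniform and independent of the choices} (1)--(4).

Call the trial \emph{successful} if (B1) holds, all the $W_i$ are good, and the $\alpha_{ij}$ are distinct. A successful trial gives $8\kappa$ elements of $T$ that are represented by one classical lattice of rank at most $8$.

\begin{lemma}\label{lem:success}
The trial is successful with probability $1-O(a^{-1/17})$.
\end{lemma}

\begin{proof}
Both real conjugates of $\tau$ equal $\tau(U)+O(q^2J)$. Since $-1/\rho''=1+\rho$, both satisfy
$$d_i=a|U_{i1}|^2+O(a^{7/8}),\qquad c_i=a|U_{i3}|^2+O(a^{7/8}).$$
The three complex numbers $U_{i1}\overline{U_{i3}}$ have sum zero. Let $A$ be the area of the triangle that has them as sides. Expanding the definition of $D$, we find
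$$D=4\sum_{i<j}d_ic_id_jc_j-\Big(1+\sum d_ic_i\Big)^2+4c_1c_2c_3-4d_1d_2d_3,$$
and Heron's formula gives $D=16a^4A^2+O(a^{31/8})$. Moreover, $|U_{i1}|,|U_{i3}|\geq2A$. So if $A\geq Ca^{-1/16}$ for a large constant $C$, then $D$ and all $d_i,c_i$ are totally positive, and (B1) holds.

To estimate $A$, multiply the rows of $U$ by phases so that the first column becomes a positive vector $x$. Given $x$, the third column is $w'+\sqrt{-1}\,w''$, where $(w',w'')$ is uniform on the unit sphere of $x^\perp\oplus x^\perp\cong\R^4$. Then
$$A=\tfrac12x_1x_2|w_1'w_2''-w_2'w_1''|=\tfrac12x_1x_2x_3|\det(w',w'')|.$$
Here $2\det(w',w'')$ is a coordinate of the Hopf map, and so it is uniform in $[-1,1]$. As $(x_1^2,x_2^2,x_3^2)$ is uniform in the standard simplex, $1/(x_1x_2x_3)$ has finite expectation. Thus $\PP(A<Ca^{-1/16})\ll a^{-1/16}$.

By Lemma \ref{lem:good}, each $W_i$ is good with probability $1-O(q^{-1+\ve})$. If it is, then $\alpha_{i1},\dots,\alpha_{i8}$ are distinct unless $v_i=0$, which has probability at most $q^{-2}$. Finally, $\alpha_{ij}=\tau(U)_i+O(a^{7/8})$. So $\alpha_{ij}=\alpha_{i'j'}$ with $i\neq i'$ implies $|U_{i1}|^2-|U_{i'1}|^2=O(a^{-1/8})$, which has probability $O(a^{-1/8})$.
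\end{proof}

\begin{lemma}\label{lem:unif}
Let $\beta,\beta'\in T$ and $(i,j)\neq(i',j')$, and let $n$ be as in \eqref{eq:n}. Then
\begin{align}
\PP(\text{success},\ \alpha_{ij}=\beta)&\leq\frac{1+O(1/J)}n,\label{eq:one}\\
\PP(\text{success},\ \alpha_{ij}=\beta,\ \alpha_{i'j'}=\beta')&\ll\frac q{nJ^2}.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Fix $y$ and an integer $s$ prime to $q$. We claim that $p_i^\circ+sv_i$ is uniformly distributed among the $M^2$ classes of $\cP$ modulo $M\cP_0$.

Modulo $2$ it is $(a,a+1)+P_i$ or $(a,a+1)+P_i'$, according to the parity of $s$. Here $P_1,P_2$ are the rows of $P$, and $P_3=P_1+P_2$. The vector $P_i$ vanishes with probability $\frac34\cdot\frac13=\frac14$, and its three non-zero values are equally likely. The same is true of $P'_i$. Now condition on $P,P'$. The hyperplane in (3) projects onto each of the three components. So $sv_i\equiv sh_i'$ is uniform modulo $q$, and adding the independent term $qh_i$ makes the sum uniform modulo $q^2$. This proves the claim.

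Next we show that
\begin{equation}\label{eq:coarse}
\PP(z_i+\xi_i=x)\leq(1+O(1/J))\,M^2/n\qquad\text{for all }x\in\cP_0.
\end{equation}
Let $g$ be the probability mass function of $\xi_i$. A bounded element $x'\in\cP_0$ lifts to a bounded element of $\cA_0$, and so $\sum_x|g(x+x')-g(x)|\ll1/J$. Round $(\tau(U)_i-p_i^{\mathrm b})/M$ to a point $z'\in\cP_0$ using a fixed fundamental parallelogram. Then $z'$ takes each value with probability at most $M^2/n$, and $|z_i-z'|\leq C$ for a constant $C$. Hence the probability in \eqref{eq:coarse} is at most
$$\frac{M^2}n\sum_{x\in\cP_0}\max_{|x'|\leq C}g(x+x')\leq\frac{M^2}n(1+O(1/J)).$$

Since $p_i+sv_i=(p_i^\circ+sv_i)+M(z_i+\xi_i)$, the claim and \eqref{eq:coarse} give
\begin{equation}\label{eq:cond}
\PP(p_i+sv_i=\beta\mid y)\leq(1+O(1/J))/n.
\end{equation}
The label $s_{ij}$ is independent of the choices (1)--(4), and it is prime to $q$ in a successful trial. So \eqref{eq:one} follows.

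For \eqref{eq:two}, first let $i=i'$, and condition on a good $W_i$. Then $v_i=(\beta-\beta')/(s_{ij}-s_{ij'})$ is determined. This confines $y_i$ to $O(1)$ values, each of probability at most $J^{-2}$, and we apply \eqref{eq:cond}.

Now let $i\neq i'$. Condition on $s_{ij}=s$, and sum over the $O(q)$ possible values $s'$ of $s_{i'j'}$. It suffices to show that
$$\PP(p_i+sv_i=\beta,\ p_{i'}+s'v_{i'}=\beta')\ll1/(nJ^2).$$
The first equation requires $p_i^\circ+sv_i\equiv\beta\pmod M$, which has probability $M^{-2}$. Given $p^\circ$ and $v$, the two equations determine two components of $z+\xi$, and hence all of it. For each $x\in\cA_0$ we have
$$\PP(z+\xi=x)\leq J^{-4}\,\PP\big(z_i=x_i+O(J)\big)\ll J^{-2}M^2/n,$$
which finishes the proof.
\end{proof}

\subsection{The matching}

\begin{proof}[Proof of Theorem $\ref{thm:T}$]
The lower bound is Lemma \ref{lem:lower}. For the upper bound, perform $\lfloor na^2\rfloor$ independent trials. For each successful one, form an edge that consists of its $8\kappa$ elements of $T$ and one new vertex used in no other edge. We obtain an $(8\kappa+1)$-uniform hypergraph without repeated edges.

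By Lemma \ref{lem:unif}, the expected number of edges through a point of $T$ is at most $8\kappa a^2(1+O(a^{-3/4}))$. For a pair of points it is $O(a^2q/J^2)=O(a^{9/16})$. Apply Chernoff's inequality to each of these $O(a^4)$ counts, and also, using Lemma \ref{lem:success}, to the number of edges. We find an outcome in which
\begin{itemize}
\item there are at least $na^2(1-O(a^{-1/17}))$ edges,
\item each vertex lies in at most $G=8\kappa a^2(1+O(a^{-3/4}))$ edges,
\item each pair of vertices lies in at most $G^{1/3}$ edges.
\end{itemize}
As $8\kappa+1\leq25$, (F4) partitions the edges into at most
$$G(1+G^{-2/75}\log^5G)=8\kappa a^2(1+O(a^{-1/20}))$$
matchings. The largest one has at least $\frac n{8\kappa}(1-O(a^{-1/20}))$ edges. By \eqref{eq:n}, it covers all but $O(a^{39/20})$ elements of $T$.

This matching has at most $\#T/(8\kappa)$ edges. Take the orthogonal sum of the corresponding lattices of rank at most $8$, and add a form $\alpha x^2$ for each uncovered $\alpha\in T$. The result is a classical lattice of the required rank that represents all of $T$.
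\end{proof}

\section{Ranks of universal forms}\label{sec:forms}

\subsection{Classical forms}

Once $T$ is represented, few further variables are needed.

\begin{lemma}\label{lem:complete}
There is a diagonal form $Q_0$ of rank $O(a^{3/2})$ such that $L\perp Q_0$ is universal whenever the lattice $L$ represents all elements of $T$.
\end{lemma}

\begin{proof}
By (F1), it is enough to represent the integers in the two cones. Each of them is a non-negative integral combination of the three generators plus an integer $\alpha$ from the half-open parallelepiped that they span. The generators are squares, so the combination is a sum of $12$ squares. The first parallelepiped contains $2I$ integers, and we take the non-zero ones as coefficients of $Q_0$. In the second one we have $t(\alpha)<3e^2k$, and only $t(\alpha)\geq2$ needs attention.

For $j\geq1$, the totally positive integers with $t=j$ are the points of a coset of $\cP_0$ inside $j\cT$. For each $1\leq j<3e^2k$, add to the coefficients of $Q_0$
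\begin{itemize}
\item the $O(a^{3/2})$ such points within distance $C\sqrt a$ of the boundary of $j\cT$,
\item the $O(a)$ such points in one fixed coset of $\lceil\sqrt a\,\rceil\cP_0$.
\end{itemize}
Suppose that $t(\alpha)=j\geq2$ and that $\alpha$ is not of the first kind. Choose $\beta$ in the fixed coset with $t(\beta)=j-1$ and $\beta=(1-1/j)\alpha+O(\sqrt a)$. If the constant $C$ is large enough, then $\beta$ lies inside $(j-1)\cT$ and $\alpha-\beta$ lies inside $\cT$. So $\beta$ is a coefficient of $Q_0$ and $\alpha-\beta\in T$.
\end{proof}

Theorem \ref{thm:T}, Lemma \ref{lem:complete}, and \eqref{eq:n} give
$$\rc(K)=\frac{\sqrt\Delta}{2k\kappa}+O(a^{39/20}).$$
This proves Theorem \ref{thm:index} and the second part of Theorem \ref{thm:main}.

\subsection{Diagonal forms}

From now on, $\co_K=\Z[\rho]$ and $a\geq1$. Attach to $\alpha$ the coordinates
$$(x,y,z)=(t(\rho\alpha),t(\rho'\alpha),t(\rho''\alpha)).$$
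They satisfy $x+y+z=a\,t(\alpha)$, and they identify $\co_K$ with the set of integer vectors whose sum is divisible by $a$. The generators $\rho^2,1,(\rho')^{-2}$ of the second cone become
$$E_1=(a+1,-1,0),\qquad E_2=(0,a+1,-1),\qquad E_3=(-1,0,a+1).$$
Let $\bt$ be the set of non-negative integer vectors with sum $a$. It has $(a^2+3a+2)/2$ elements, and its corners are $C_1=(a,0,0)$, $C_2=(0,a,0)$, $C_3=(0,0,a)$. This is the triangle of \cite[Section 5]{KT}: the element $-v-w\rho+(v+1)\rho^2$ has coordinates $((v+1)(a+1)-w,\ w-v(a+2)-1,\ v)$.

\medskip
\emph{The upper bound.} Take the coefficient $1$ six times, each $C_i$ four times, each other element of $\bt$ once, and $1+\rho+\rho^2$ once. This form has rank $\#\bt+16$. Every sum of squares in $\co_K$ is a sum of six squares \cite[Corollary 3.3]{KY}. So the form represents the integers of the first cone, each of which is a sum of squares plus $0$ or $1+\rho+\rho^2$.

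The triangle $E_1E_2E_3$ is the union of the triangles $C_1C_2C_3$, $E_3E_2C_3$, $E_1E_3C_1$, and $E_2E_1C_2$. Let $\alpha=(x,y,z)$ be an integer in the cone over $C_1C_2C_3$. List $x$ ones, $y$ twos, and $z$ threes in this order, and cut the list into blocks of length $a$. This writes $\alpha$ as a sum of elements of $\bt$. At most two of them are not corners, and if there are two, then they are distinct. By Lagrange's theorem, $\alpha$ is represented.

If $\alpha$ lies in the cone over $E_3E_2C_3$, then $\alpha-|x|E_3$ lies in the cone spanned by $E_2$ and $C_3$. Dividing $y$ by $a+1$ with remainder $y_0$, we write this difference as a non-negative integral combination of $E_2$ and $C_3$, plus the element $(0,y_0,a-y_0)\in\bt$ if $y_0\neq0$. Again $\alpha$ is represented. The other two triangles are symmetric, and so the form is universal by (F1).

\medskip
\emph{The lower bound.} A totally positive integer is \emph{indecomposable} if it is not a sum of two such integers. By \cite[Theorem 1.2 and Section 2]{KT}, the indecomposables up to squares of units are the elements of
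$$\mathcal S=\bt\cup\{1,\,1+\rho+\rho^2\}.$$
If a diagonal form represents $\alpha\in\mathcal S$, then $\alpha=\gamma\eta^2$ for one of its coefficients $\gamma$ and some $\eta\in\co_K$. This coefficient is indecomposable, and we may scale all indecomposable coefficients into $\mathcal S$. It suffices to prove that $\gamma=\alpha$, for then the rank is at least $\#\mathcal S=(a^2+3a+6)/2$.

Suppose first that $\alpha\in\bt\cup\{1\}$, so that $t(\gamma\eta^2)=1$. By \cite[Lemma 5.2]{KT}, the product of $1+\rho+\rho^2$ with a totally positive element of the codifferent never has trace $1$. So $\gamma\neq1+\rho+\rho^2$. If $\gamma=1$, then $\eta^2$ is one of the $E_i$, and $\alpha=1$.

If $\gamma=(x,y,z)\in\bt$, consider the form $t(\gamma\eta\eta')$ on $\co_K$. The element $1$ has norm $1$. Its orthogonal complement is generated by $g_1=\rho-x$, $g_2=\rho'-y$, $g_3=\rho''-z$, whose sum is zero. From $\rho\rho'=-\rho-1$ we get $t(\gamma g_1g_2)=-1-x-xy\leq-1$, and cyclically. Selling's formula
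$$t\Big(\gamma\Big(\sum n_ig_i\Big)^2\Big)=-\sum_{i<j}t(\gamma g_ig_j)(n_i-n_j)^2$$
shows that the complement has minimum at least $2$. Hence $\eta=\pm1$.

Finally, let $\alpha=1+\rho+\rho^2$. Then $N(\eta)^2\leq a^2+3a+9<(2a+3)^2$. A non-zero integer of absolute norm less than $2a+3$ is associated to a rational integer \cite[Theorem 1]{LP}, and $\alpha$ is primitive. So $\eta$ is a unit. The same lemma of \cite{KT} now gives $t(\gamma)\neq1$, that is, $\gamma=\alpha$. This proves the first part of Theorem \ref{thm:main}.

\subsection{Non-classical forms}

The bound in \cite{KT} counts the roots of a trace lattice. We also use the distribution of the values that these roots represent.

Suppose that the third part of Theorem \ref{thm:main} is false. Then along a sequence $a\to\infty$ there are universal lattices $L$ of rank $r\leq(1+o(1))a/(3\sqrt2)$. With the form $(u,u')=2t(B(u,u'))$, the lattice $L$ is even of rank $3r$ over $\Z$. A vector $u$ that represents $(x,y,z)\in\bt$ is a root, and $(\rho u,u)=2x$.

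The irreducible components of the root system of rank at most $\sqrt a$ contain $O(a^{3/2})$ roots in total. The remaining components have type $A$ or $D$, and there are $O(\sqrt a)$ of them. So all their roots have the form $\pm\mathbf e_i\pm\mathbf e_j$ in a Euclidean space with an orthonormal basis $(\mathbf e_i)$ of size at most $3r+O(\sqrt a)$.

Let $S$ be the compression of the self-adjoint operator $\rho/a$ to the span of these roots, extended by zero to that space. Its spectrum lies in $[-o(1),1+o(1)]$. Hence $\sum S_{ij}^2\ll a$, and so $\sum|S_{ij}|\ll a^{3/2}$. The roots $\pm\mathbf e_i\pm\mathbf e_j$ represent at most two elements, and these have
$$\frac xa=\frac{S_{ii}+S_{jj}}2\pm S_{ij}.$$
Therefore every bounded non-negative Lipschitz function $\psi$ satisfies
$$\sum_{(x,y,z)\in\bt}\psi(x/a)\leq\sum_{i,j}\psi\Big(\frac{S_{ii}+S_{jj}}2\Big)+O_\psi(a^{3/2}).$$

Put mass $\sqrt2/a$ at each point $S_{ii}/2$. A subsequence of these measures converges weakly to a measure $\mu$ on $[0,\frac12]$ of mass at most $1$. Dividing the last inequality by $a^2/2$, we see that $\mu*\mu$ dominates the probability measure $2(1-x)\,dx$ on $[0,1]$. So the two measures are equal, and
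$$\Big(\int\exp(\zeta x)\,d\mu(x)\Big)^2=\frac{2(\exp\zeta-1-\zeta)}{\zeta^2}\qquad(\zeta\in\mathbb C).$$
All zeros of the left side have even order. But $\exp\zeta-1-\zeta$ has a zero $\zeta\neq0$: otherwise Hadamard's theorem would give it the form $\zeta^2\exp(\alpha\zeta+\beta)$, contrary to its linear growth as $\zeta\to-\infty$. At such a zero the derivative equals $\zeta$, so the zero is simple. This contradiction completes the proof of Theorem \ref{thm:main}.

\medskip

We close with what our arguments do not give. The exponent $39/20$ comes from the matching theorem and the choice of parameters, and we have no reason to think it optimal. Is $\rc(K)=(a^2+3a)/6+O(1)$ when $\co_K=\Z[\rho]$? The constant $c$ in Theorem \ref{thm:main} is obtained by compactness, and we do not determine its best value. Finally, Theorem \ref{thm:index} makes no claim of uniformity in the index $I$.

\end{document}
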